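\documentclass[a4paper,12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage[shortlabels]{enumitem}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{exa}[thm]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\kk}{\Bbbk}
\newcommand{\G}{\mathcal{G}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\OO}{\mathscr{O}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\ol}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\onto}{\twoheadrightarrow}
\newcommand{\ideal}[1]{\left\langle#1\right\rangle}
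\newcommand{\set}[1]{\left\{#1\right\}}

\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\grade}{grade}
\DeclareMathOperator{\Gdim}{G-dim}
\DeclareMathOperator{\hdim}{hdim}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\pdim}{pdim}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Tor}{Tor}

\numberwithin{equation}{section}

\begin{document}

\title[Residual dualities over local rings]
{A classification of residual dualities over local rings with application to logarithmic forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Schulze and Tozzo derived Pol's freeness criterion from a duality with values in an ideal $I$ of a Gorenstein local ring $R$ such that $R/I$ is Gorenstein.
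We remove both Gorenstein hypotheses and determine all dualities of this kind, for any Noetherian local ring, any module of values and any bound on the projective or Gorenstein dimension.
A syzygy of the relative canonical module gives a residual duality along every perfect ideal, and up to degenerate cases this is essentially the only one.
It follows that the criterion of Schulze and Tozzo in its original form holds exactly when $R$ is Gorenstein and $R/I$ is Gorenstein or Cohen--Macaulay of dimension at most one.
As an application we obtain multi-logarithmic forms along Cohen--Macaulay spaces that need no auxiliary complete intersection, and we compute their projective dimension.
\end{abstract}

\subjclass[2020]{Primary 13H10; Secondary 13D05, 13C40, 32A27}
\keywords{Duality, Gorenstein dimension, linkage, logarithmic differential form, residue}

\maketitle
\tableofcontents

\section{Introduction}

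A reduced hypersurface in a smooth germ $Y$ is free in the sense of Saito if its logarithmic $1$-forms, or equivalently its logarithmic vector fields, form a free module (see \cite{Sai80}).
The equivalence is clear because the two modules are $\OO_Y$-dual.
In codimension $k\ge2$ one uses Aleksandrov's multi-logarithmic forms (see \cite{Ale12,Ale14}).
Pol proved that the multi-logarithmic $k$-forms have projective dimension $k-1$ if and only if the multi-logarithmic $k$-vector fields do (see \cite{Pol20}).
These modules are dual only with respect to the ideal of a complete intersection, and the equivalence is no longer formal.

Schulze and Tozzo isolated the algebra behind this result (see \cite{ST18}).
Let $(R,\mm,\kk)$ be a Noetherian local ring, $I$ a proper ideal of grade $k\ge2$ and $\ol R:=R/I$.
Modules are finitely generated, and we write $-^A:=\Hom_R(-,A)$.
An \emph{$I$-free approximation} of a module $M$ is an exact sequence
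\begin{equation}\label{approx}
0\to IF\to M\to W\to0
\end{equation}
with $F$ free and $IW=0$.
Given a module $\Sigma$ with $\Hom_R(\ol R,\Sigma)=0$, its \emph{$\Sigma$-dual} is the exact sequence
\begin{equation}\label{dual}
0\to M^\Sigma\to(IF)^\Sigma\to V\to0
\end{equation}
that defines $V$.
The module $M$ is \emph{$\Sigma$-reflexive} if $M\to M^{\Sigma\Sigma}$ is an isomorphism.

\begin{thm}[Schulze--Tozzo]\label{ST}
Let $R$ and $\ol R$ be Gorenstein and $\Sigma=I\omega_R\cong I$.
Suppose that $M$ in \eqref{approx} is $\Sigma$-reflexive and $W\ne0$.
Then $W$ is the $\ol R$-dual of $V$ and
\begin{equation}\label{criterion}
\Gdim(M)\le k-1\iff V\text{ is a maximal Cohen--Macaulay $\ol R$-module}.
\end{equation}
If these conditions hold, then $V$ is the $\ol R$-dual of $W$.
Moreover $\Gdim(M)\ge k-1$ if $\ol R\otimes_R(IF)^\Sigma\to V$ is not injective.
\end{thm}

The theory in \cite{ST18} is set up for Cohen--Macaulay rings, but Theorem~\ref{ST} is proved only in the Gorenstein case.
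As its authors point out, it therefore does not apply with $\ol R$ the ring of a general Cohen--Macaulay space.
In \S\ref{algebra} we decide for which $R$, $I$ and $\Sigma$, and for which bounds in place of $k-1$, a duality of this kind holds.

\smallskip

To treat projective and Gorenstein dimension together, we let $\hdim$ denote either $\pdim_R$, in which case we set $B:=R$, or the $\mathrm G_B$-dimension over $R$ for a semidualizing module $B$.
The choice $B=R$ gives $\Gdim$.
If $R$ is Cohen--Macaulay, the choice $B=\omega_R$ gives $\dim(R)-\depth(-)$.
We call a factor ring $S$ of $R$ \emph{perfect} if $\hdim(S)$ equals its grade $c$ as an $R$-module.
In this case we set
\[
K_S:=\Ext_R^c(S,B).
\]
For example, if $R$ is Gorenstein and $\hdim=\Gdim$, then perfect means Cohen--Macaulay and $K_S=\omega_S$.

About $\Sigma$ we assume only that $\grade(I,\Sigma)=1$, that is,
\[
\Hom_R(\ol R,\Sigma)=0\quad\text{and}\quad L:=\Ext^1_R(\ol R,\Sigma)\ne0.
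\]
Without the first condition \eqref{dual} is not exact for $M=F=R$, and without the second $V$ is always zero.
Reflexivity is replaced by the condition that $M$ be \emph{$\Sigma$-closed}, which means that $M$ identifies with the set of elements of $F$ that pair with $M^\Sigma$ into $\Sigma$ (see Definition~\ref{closed}).
For $\Sigma=I$ and $\Sigma=I\omega_R$ this is the same as $\Sigma$-reflexivity (see Lemma~\ref{reflexive}).

Both Gorenstein hypotheses in Theorem~\ref{ST} can be dropped once $I$ is regarded as a syzygy of $K_{\ol R}$ rather than of $\ol R$.

\begin{thm}\label{existence}
Let $\ol R$ be perfect and let $\Sigma$ be the kernel of a surjection from a free $R$-module onto $K:=K_{\ol R}$.
For any $I$-free approximation \eqref{approx} the following are equivalent.
\begin{enumerate}[(i)]
\item $\hdim(M)\le k-1$.
\item $M$ is $\Sigma$-closed and $\hdim(V)\le k$.
\item $M$ is $\Sigma$-closed and $\hdim(M^\Sigma)\le k-1$.
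\end{enumerate}
If they hold, then $V=W^K$, and if they fail, then $\hdim(M)=\hdim(W)$.
Moreover $W=V^K$ whenever $M$ is $\Sigma$-closed, and $\hdim(M)\ge k-1$ unless $M=F$.
\end{thm}

Let $g\ge1$.
We say that $\Sigma$ gives a \emph{residual duality at level $g$} if
\begin{equation}\label{level}
\hdim(M)\le g-1\iff\hdim(V)\le g
\end{equation}
for all $I$-free approximations of $\Sigma$-closed modules $M$.
The following classification is the main result of this article.
It makes no assumption on $R$ or $\ol R$.

\begin{thm}\label{main}
Let $\grade(I,\Sigma)=1$, $L=\Ext^1_R(\ol R,\Sigma)$ and $S:=R/\Ann_R(L)$.
Then $\Sigma$ gives a residual duality at level $g$ if and only if one of the following holds.
\begin{enumerate}[(a)]
\item $S$ is perfect of grade $c\le g$, $L\cong K_S^{\oplus r}$ for some $r\ge1$, and either $c=g$ or $\depth(S)\le1$.
\item $\hdim(\kk)<\infty$ and $\depth(R)-g\le\min\set{1,\depth(L)}$.
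\end{enumerate}
Suppose that neither holds, although $\hdim(S)\le g$ and $\hdim(L)\le g$.
Then there is an $I$-free approximation of a $\Sigma$-closed $M$ with $\hdim(M)\le g-1$ such that $\hdim(V)=\infty$ if $\hdim(\kk)=\infty$, and $\depth(V)=1$ otherwise.
\end{thm}

In case (b) both sides of \eqref{level} are always true.
In case (a) with $c<g$ the equivalence merely restates the one at level $c$.
So every nontrivial residual duality comes from copies of $K_S$ for a perfect ring $S$, at the level given by its grade.

In particular, we find the exact range of the duality with values in $I$.

\begin{cor}\label{idealcase}
The equivalence
\[
\hdim(M)\le k-1\iff\hdim(\Hom_R(M,I))\le k-1
\]
holds for all $I$-free approximations of $I$-reflexive modules $M$ if and only if either $\ol R$ is perfect with $K_{\ol R}\cong\ol R$, or $\hdim(\kk)<\infty$ and $\ol R$ is Cohen--Macaulay of dimension at most $1$.
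\end{cor}

For $\hdim=\Gdim$ the first alternative says that $R\to\ol R$ is quasi-Gorenstein (see \cite{AF97}), and $\hdim(\kk)<\infty$ says that $R$ is Gorenstein.
For $\hdim=\pdim$ they say that $I$ is a Gorenstein ideal and that $R$ is regular, respectively.
An additional argument gives the optimal hypotheses for Theorem~\ref{ST} as it stands.

\begin{thm}\label{literal}
Let $R$ be Cohen--Macaulay with canonical module $\omega_R$ and let $\Sigma=I\omega_R$.
Then \eqref{criterion} holds for all $I$-free approximations with $M$ $\Sigma$-reflexive and $W\ne0$ if and only if $R$ is Gorenstein and $\ol R$ is Gorenstein or Cohen--Macaulay of dimension at most $1$.
\end{thm}

Our approach reads \eqref{dual} as a link of modules.
Sufficiency of (a), and with it the core of Theorem~\ref{existence}, then reduces to the known invariance of perfection under linkage.
This goes back to Peskine and Szpiro for ideals (see \cite{PS74}) and was extended to modules in \cite{MS04,Nag05} and, in the generality needed here, by Dehghani-Zadeh, Dibaei and Sadeghi (see \cite{DDS22}).
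Failure of linkage over particular non-Gorenstein rings was already noticed in \cite{PS74}, and Sadeghi gave criteria for individual modules over such rings (see \cite[\S4]{Sad19}).

The essential new point is necessity in Theorems~\ref{main} and \ref{literal}.
The closest result we know is due to Sadeghi and Takahashi: a resolving subcategory closed under cosyzygies contains the residue field or consists of totally reflexive modules (see \cite[Thm.~1.3]{SaT21}).
Lemma~\ref{dichotomy} is a version of their dichotomy with coefficients in an arbitrary module $L$.
Dualities on subcategories of the derived category are related to semidualizing complexes in \cite[\S6]{AIL10}.
In our situation $-^L$ is not assumed to be exact or involutive.

\smallskip

In \S\ref{forms} we return to logarithmic forms.
For any Cohen--Macaulay germ $Z\subseteq Y$ we take for $\Sigma_Z$ the first syzygy of its canonical module.
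This leads to modules $\Omega^q(\log X/Z)$ which, for a reduced complete intersection $Z$, agree with Aleksandrov's up to a twist.
If $X$ is Cohen--Macaulay, one can now take $Z=X$.
We denote by $\omega_X^p$ the regular meromorphic $p$-forms on $X$, and by $\Der^q(-\log X)$ and $\J_X^{n-q}$ the multi-logarithmic $q$-vector fields and the Jacobian modules of \cite{ST18}.

\begin{thm}\label{geometric}
Let $X\subseteq Z\subseteq Y\cong(\CC^n,0)$ be germs with $X$ reduced and equidimensional and $Z$ Cohen--Macaulay, each of codimension $k\ge2$.
Let $k\le q<n$.
Then $\Omega^q(\log X/Z)$ is the $\Sigma_Z$-dual of $\Der^q(-\log X)$, there is an exact residue sequence
\begin{equation}\label{residue}
0\to\Omega_Y^q\otimes\Sigma_Z\to\Omega^q(\log X/Z)\to\omega_X^{q-k}\to0,
\end{equation}
and
\[
\pdim(\Omega^q(\log X/Z))=
\begin{cases}
k-1&\text{if $\J_X^{n-q}$ is maximal Cohen--Macaulay,}\\
n-\depth(\omega_X^{q-k})\ge k&\text{otherwise.}
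\end{cases}
\]
\end{thm}

For a reduced complete intersection $Z$, the characterization of the value $k-1$ is due to Pol if $q=k$ (see \cite{Pol20}) and to Schulze and Tozzo if $X$ is Cohen--Macaulay (see \cite[Thm.~1.3]{ST18}).
Example~\ref{planes} shows that $\Sigma_X$ cannot be replaced by the ideal of $X$.

\section{Residual duality over local rings}\label{algebra}

We keep the notation of the introduction and set $\hdim(0)=-\infty$ and $\depth(0)=\infty$.
The dimension $\hdim$ is always taken over $R$.
Recall that a module $B$ is \emph{semidualizing} if $R=\End_R(B)$ and $\Ext^i_R(B,B)=0$ for $i>0$.
Every ideal has the same grade on such a module as on $R$.

We use the following standard facts (see \cite[\S1.3, \S2.2]{BH93} for $\pdim$, and \cite{Gol84} and \cite[\S\S2, 3, 8]{Chr01} for the $\mathrm G_B$-dimension).

\begin{enumerate}[(H1)]
\item We have $\hdim(R)=0$, the dimension of a direct sum is the maximum of those of its summands, and localization does not increase $\hdim$.
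For an exact sequence $0\to N'\to N\to N''\to0$,
\begin{align*}
\hdim(N')&\le\max\set{\hdim(N),\hdim(N'')-1},\\
\hdim(N)&\le\max\set{\hdim(N'),\hdim(N'')},\\
\hdim(N'')&\le\max\set{\hdim(N')+1,\hdim(N)}.
\end{align*}
\item For $N\ne0$, $\grade(N)=\min\set{i\mid\Ext_R^i(N,B)\ne0}$.
If also $\hdim(N)<\infty$, then
\[
\hdim(N)=\max\set{i\mid\Ext_R^i(N,B)\ne0}=\depth(R)-\depth(N).
\]
\item The condition $\hdim(\kk)<\infty$ means that $R$ is regular in the case of $\pdim$, and that $R$ is Cohen--Macaulay with canonical module $B$ otherwise.
It implies that all modules have finite $\hdim$.
\item Let $\T$ consist of the perfect complexes in the case of $\pdim$, and of the $B$-reflexive complexes otherwise.
This is a thick subcategory of the derived category of $R$.
Its objects have bounded finitely generated cohomology, and the modules in it are those of finite $\hdim$.
The functor $-^\dagger:=\RHom_R(-,B)$ preserves $\T$, and evaluation $A\to A^{\dagger\dagger}$ is an isomorphism for $A\in\T$.
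\end{enumerate}

For a factor ring $S$ of $R$, let $\T_S$ be the full subcategory of the derived category of $S$ of those complexes that lie in $\T$ over $R$.
Compute $-^\dagger$ using a fixed injective resolution of $B$.
Then it takes complexes of $S$-modules to complexes of $S$-modules, and evaluation is $S$-linear.
So $-^\dagger$ is a duality on $\T_S$ and
\begin{equation}\label{extdual}
\Ext_S^i(A_1,A_2)\cong\Ext_S^i(A_2^\dagger,A_1^\dagger)\quad\text{for }A_1,A_2\in\T_S.
\end{equation}
We record the following well-known consequence (see \cite[Prop.~5]{Gol84}).

\begin{lem}\label{golod}
Let $S$ be perfect of grade $c$, $K=K_S$, and $N$ an $S$-module with $\hdim(N)\le c$.
Then $\Ext_S^i(N,K)=0$ for $i>0$, $\hdim(N^K)\le c$ and $N=N^{KK}$.
In particular, $\End_S(K)=S$, $\hdim(K)=c$ and $\depth(K)=\depth(S)$.
\end{lem}

\begin{proof}
Since $\grade(N)\ge c$, the cohomology of $N^\dagger$ is concentrated in degree $c$ by (H2).
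In particular $S^\dagger=K[-c]$, and adjunction gives $-^\dagger=\RHom_S(-,K)[-c]$ over $S$.
This proves the vanishing and that $N^\dagger=N^K[-c]$.
By (H4) $N^K$ has finite $\hdim$ and $(N^K)^\dagger=N[-c]$ by evaluation.
The remaining claims follow with (H2), the particular ones by taking $N=S$.
\end{proof}

\subsection{\texorpdfstring{$\Sigma$}{Sigma}-duality and linkage}

Fix a module $\Sigma$ with $\grade(I,\Sigma)=1$ and set
\[
E:=I^\Sigma,\quad L:=\Ext^1_R(\ol R,\Sigma),\quad S:=R/\Ann_R(L).
\]
Applying $-^\Sigma$ to $0\to I\to R\to\ol R\to0$ gives an exact sequence
\begin{equation}\label{SEL}
0\to\Sigma\to E\to L\to0.
\end{equation}
We regard $\Sigma$ as a submodule of $E$.
Then $xe=e(x)$ for $x\in I$ and $e\in E$.
Like $\Sigma$, the module $E$ has no nonzero element killed by $I$.

\begin{lem}\label{recognize}
Let $\Sigma'\subsetneq E'$ be modules with $IE'\subseteq\Sigma'$ and $\grade(I,E')\ge2$.
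Then $\grade(I,\Sigma')=1$, and \eqref{SEL} for $\Sigma'$ reads $0\to\Sigma'\to E'\to E'/\Sigma'\to0$.
\end{lem}

\begin{proof}
By the grade hypothesis $\Hom_R(\ol R,\Sigma')=0$, and every map $I\to E'$ is multiplication by a unique element of $E'$.
All these maps have image in $\Sigma'$, so $\Hom_R(I,\Sigma')=E'$.
\end{proof}

Taking $E'$ free shows that every nonzero $\ol R$-module occurs as $L$.

Consider an $I$-free approximation \eqref{approx}.
Since $k\ge2$, we have $\Ext_R^i(W,F)=0$ for $i=0,1$.
As in \cite[\S2.1]{ST18}, the inclusion $IF\subseteq F$ therefore extends uniquely to a map
\[
\kappa\colon M\to F.
\]
Its kernel embeds in $W$.
Its cokernel is an $\ol R$-module, which we denote by $N$.

\begin{lem}\label{link}
Restriction identifies $F^E=(IF)^\Sigma$.
Under this identification
\[
M^\Sigma=\set{\varphi\in F^E\mid\varphi(\kappa(M))\subseteq\Sigma},
\]
where $\varphi$ acts on $M$ as $\varphi\circ\kappa$.
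This is the preimage of $N^L$ under $F^E\onto F^L$, and hence $V=F^L/N^L$.
\end{lem}

\begin{proof}
The first claim is Hom-tensor adjunction.
Let $\psi\in M^\Sigma$ and let $\varphi\in F^E$ extend $\psi\vert_{IF}$.
Then $\psi-\varphi\circ\kappa$ factors through a map $W\to E$, which is zero because $IW=0$.
Conversely, if $\varphi(\kappa(M))\subseteq\Sigma$, then $\varphi\circ\kappa\in M^\Sigma$ extends $\varphi\vert_{IF}$.
The last claim follows from \eqref{SEL}.
\end{proof}

\begin{dfn}\label{closed}
We call $M$ in \eqref{approx} \emph{$\Sigma$-closed} if $\kappa$ maps it isomorphically onto
\[
\wt M:=\set{f\in F\mid\varphi(f)\in\Sigma\text{ for all }\varphi\in M^\Sigma}.
\]
\end{dfn}

\begin{lem}\label{reflexive}
Suppose that $E\cong C^{\oplus r}$ with $C$ semidualizing, and set $\Lambda:=\End_R(\Sigma)$.
Then $M$ is $\Sigma$-closed if and only if evaluation $M\to\Hom_\Lambda(M^\Sigma,\Sigma)$ is an isomorphism.
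For $\Sigma=IC$ this means that $M$ is $\Sigma$-reflexive.
\end{lem}

\begin{proof}
We have $\grade(I,E)=k\ge2$, and $I$ kills $L$ and $V$.
So maps to $E$ extend uniquely from $\Sigma$ to $E$ and from $M^\Sigma$ to $F^E$.
It follows that
\[
IR^{r\times r}\subseteq\Lambda\subseteq\End_R(E)=R^{r\times r},\quad
\Hom_R(M^\Sigma,E)=\Hom_R(F^E,E)=F^{r\times r}.
\]
Since $I$ contains a regular element, a matrix in $F^{r\times r}$ commutes with $\Lambda$ if and only if it commutes with $R^{r\times r}$.
This means that it is scalar, that is, evaluation at some $f\in F$.
Hence $\Hom_\Lambda(M^\Sigma,\Sigma)=\wt M$, and evaluation becomes $\kappa$.
For $\Sigma=IC$, Lemma~\ref{recognize} gives $E=C$ and thus $\Lambda=R$.
\end{proof}

We call a module \emph{$L$-torsionless} if it embeds in a finite direct sum of copies of $L$.
Such a module is an $S$-module of depth at least $\min\set{1,\depth(L)}$.
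Since $L$ is faithful over $S$, submodules of free $S$-modules are $L$-torsionless.

\begin{prp}\label{translate}
The module $M$ in \eqref{approx} is $\Sigma$-closed if and only if $\kappa$ is injective and $N$ is $L$-torsionless.
Every surjection from a free module $F$ onto an $L$-torsionless module $N$ arises in this way.
If $M$ is $\Sigma$-closed and $g\ge1$, then
\begin{equation}\label{shift}
\hdim(M)\le g-1\iff\hdim(N)\le g,
\end{equation}
and with $P:=S\otimes_RF$ and $N_1:=\ker(P\onto N)$ there are exact sequences
\begin{gather}
0\to N^L\to P^L\to V\to0,\label{first}\\
0\to V\to N_1^L\to\Ext^1_S(N,L)\to0.\label{second}
\end{gather}
In particular, $V$ is $L$-torsionless.
\end{prp}

\begin{proof}
By Lemma~\ref{link}, $\wt M/\kappa(M)$ is the intersection of the kernels of all maps $N\to L$.
As $N^L$ is finitely generated, it vanishes if and only if $N$ is $L$-torsionless.
The kernel of a surjection $F\onto N$ with $IN=0$ contains $IF$ and is thereby equipped with an $I$-free approximation.
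The equivalence \eqref{shift} follows from (H1).
Both sequences come from Lemma~\ref{link} and the long exact sequence of $\Ext_S(-,L)$ for $0\to N_1\to P\to N\to0$.
\end{proof}

\subsection{Duality along perfect ideals}

The following is an instance of the invariance of perfection under linkage (see \cite{DDS22}).
We include the short proof.

\begin{prp}\label{sufficient}
Suppose that $S$ is perfect of grade $c$ and $L\cong K_S^{\oplus r}$.
If $M$ in \eqref{approx} is $\Sigma$-closed, then $\hdim(N)\le c$ if and only if $\hdim(V)\le c$.
\end{prp}

\begin{proof}
The sequence \eqref{first} is additive in $L$, so we may replace $L$ by $K:=K_S$ in it.
We use (H1) and Lemma~\ref{golod} throughout.
If $\hdim(N)\le c$, then $\hdim(N_1)\le c$ and $\Ext_S^1(N,K)=0$.
By \eqref{second} it follows that $V=N_1^K$, and hence $\hdim(V)\le c$.

Conversely, let $\hdim(V)\le c$.
Then $\hdim(N^K)\le c$ by \eqref{first}, and hence $\hdim(N^{KK})\le c$.
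Since $\Ext^1_S(V,K)=0$, the map $P=P^{KK}\to N^{KK}$ is surjective.
It factors through the evaluation map $N\to N^{KK}$, which is injective because $N$ is $K$-torsionless.
Thus $N=N^{KK}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{existence}]
By Lemmas~\ref{golod} and \ref{recognize}, $E$ is free, $L=K$ and $S=\ol R$.
In particular $(IF)^\Sigma=F^E$ is free, and (ii) is equivalent to (iii).
For $\Sigma$-closed $M$, (i) is equivalent to (ii) by \eqref{shift} and Proposition~\ref{sufficient}.

We show that (i) forces $M$ to be $\Sigma$-closed.
If $\ker(\kappa)\ne0$, then $M$ has an associated prime $\pp\supseteq I$.
By (H1) and (H2) this gives $\hdim(M)\ge\depth(R_\pp)\ge k$, contrary to (i).
So $\kappa$ is injective and $\hdim(N)\le k$.
By Lemma~\ref{golod} $N=N^{KK}$ is $K$-torsionless, and Proposition~\ref{translate} applies.
If even $\hdim(M)\le k-2$, then $\hdim(N)<k\le\grade(N)$.
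Hence $N=0$ and $M=F$.

For $\Sigma$-closed $M$ we have $N_1=M/IF=W$.
Dualizing \eqref{first} shows that $V^K$ is the kernel of $P\onto N\subseteq N^{KK}$, that is, $V^K=W$.
Under (i) we get $V=W^K$ from \eqref{second} and Lemma~\ref{golod}.

Finally $\hdim(IF)\le k-1$, so (H1) applied to \eqref{approx} gives
\[
\hdim(M)\le\max\set{k-1,\hdim(W)},\quad\hdim(W)\le\max\set{k,\hdim(M)}.
\]
If $\hdim(M)\ge k$, these imply that $\hdim(M)=\hdim(W)$.
\end{proof}

\subsection{Ext-vanishing and canonical modules}\label{vanishing}

In this subsection we assume that
\begin{equation}\label{basic}
\hdim(S)\le g\quad\text{and}\quad\hdim(L)\le g.
\end{equation}
Let $\G$ be the class of $L$-torsionless modules $N$ with $\hdim(N)\le g$.
It contains $S$ and $L$.
By (H1) it is closed under finite direct sums and kernels of surjections, and in particular under syzygies over $S$.
We study the condition
\begin{equation}\label{rigid}
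\Ext^1_S(N,L)=0\quad\text{for all }N\in\G.
\end{equation}
It turns out to determine $L$.

\begin{prp}\label{rigidity}
Conditions \eqref{basic} and \eqref{rigid} imply condition (a) of Theorem~\ref{main}.
\end{prp}

\begin{proof}
Set $m:=\depth(R)+1$.
Let $A\in\T_S$ have no cohomology in negative degrees.
Represent it by a bounded above complex $G^\bullet$ of finite free $S$-modules, and set
\[
U_j:=\coker(G^{-j-1}\to G^{-j})\quad\text{for }j\ge0.
\]
The subcomplex $G^{>-j}$ is bounded, and lies in $\T_S$ because $S$ does.
The quotient $G^{\le-j}$ is a free resolution of $U_j$.
So all $U_j$ have finite $\hdim$, and $\hdim(U_0)<m$ by (H2).
As $U_m$ is an $m$th syzygy of $U_0$ over $S$, it belongs to $\G$ by (H1) and \eqref{basic}.
Hence
\begin{equation}\label{uniform}
\Ext_S^{m+1}(A,L)=\Ext_S^1(U_m,L)=0.
\end{equation}
Note that $m$ does not depend on $A$.

Now let $Q^\bullet$ be a minimal free resolution of $L^\dagger$ over $S$, and set
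\[
U:=\coker(Q^{-m-2}\to Q^{-m-1}).
\]
The above with $A=L^\dagger$ shows that $\hdim(U)<\infty$.
We may therefore apply \eqref{uniform} to $A=U^\dagger$, and \eqref{extdual} yields
\[
H^{m+1}\Hom_S(Q^\bullet,U)=\Ext_S^{m+1}(L^\dagger,U)\cong\Ext_S^{m+1}(U^\dagger,L)=0.
\]
The projection $Q^{-m-1}\onto U$ is a cocycle of degree $m+1$, so it factors through the differential $Q^{-m-1}\to Q^{-m}$.
The latter has image in $\mm Q^{-m}$.
Thus $U=\mm U$, and $U=0$ by Nakayama's Lemma.
Since $Q^{\le-m-1}$ is a minimal free resolution of $U$, it vanishes and $Q^\bullet$ is bounded.

Let $b\le c$ be the lowest and highest degrees in which $Q^\bullet$ is nonzero.
The highest nonzero term of the minimal complex $\Hom_S(Q^\bullet,Q^\bullet)$ is $\Hom_S(Q^b,Q^c)$, in degree $c-b$.
By Nakayama's Lemma and \eqref{extdual},
\[
0\ne\Ext_S^{c-b}(L^\dagger,L^\dagger)\cong\Ext_S^{c-b}(L,L).
\]
But $L$ and its syzygies lie in $\G$, so $\Ext_S^i(L,L)=0$ for $i>0$ by \eqref{rigid}.
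Therefore $b=c$ and $L^\dagger\cong S^{\oplus r}[-c]$ with $r\ge1$.
Dualizing gives
\[
L\cong(S^\dagger)^{\oplus r}[c].
\]
This says that $\Ext^i_R(S,B)=0$ for $i\ne c$ and $L\cong\Ext_R^c(S,B)^{\oplus r}$.
By (H2) and \eqref{basic}, $S$ is perfect of grade $c\le g$.

It remains to exclude that $c<g$ and $\depth(S)\ge2$.
In this case let $N\subseteq S$ be the ideal generated by a regular sequence $x,y$.
The Koszul resolution $0\to S\to S^{\oplus2}\to N\to0$ shows that $\hdim(N)\le c+1\le g$ and $\Ext_S^1(N,L)=L/\ideal{x,y}L\ne0$.
This contradicts \eqref{rigid}.
\end{proof}

The next two lemmas turn a failure of \eqref{rigid} into a failure of duality.
For $L=S$ the first one is essentially due to Sadeghi and Takahashi (see \cite[\S4]{SaT21}).

\begin{lem}\label{dichotomy}
Suppose that $\hdim(\kk)=\infty$ and that \eqref{rigid} fails.
Then $\hdim(N^L)=\infty$ for some $N\in\G$.
\end{lem}

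\begin{proof}
Assume to the contrary that $\hdim(N^L)<\infty$ for all $N\in\G$.
Let $f\colon N'\onto N''$ be a surjection in $\G$.
Its kernel $U$ lies in $\G$, and there is an exact sequence
\[
0\to(N'')^L\to(N')^L\to U^L\to\Ext_S^1(N'',L)\xrightarrow{f^*}\Ext_S^1(N',L)\to\coker(f^*)\to0.
\]
The first three modules have finite $\hdim$.
Taking $N'$ free over $S$ shows with (H1) that $\Ext_S^1(N'',L)$ has finite $\hdim$ for every $N''\in\G$.
For general $f$, the first five modules thus have finite $\hdim$, and hence so does $\coker(f^*)$.

Pick $N\in\G$ with $\Ext^1_S(N,L)\ne0$, generators $x_1,\dots,x_e$ of $\mm$, and a surjection $\pi\colon G\onto N^{\oplus e}$ from a free $S$-module.
For the surjection
\[
f\colon N\oplus G\onto N^{\oplus e},\quad(u,v)\mapsto(x_1u,\dots,x_eu)+\pi(v),
\]
we find $\coker(f^*)=\Ext_S^1(N,L)/\mm\Ext_S^1(N,L)$.
This is a nonzero $\kk$-vector space of finite $\hdim$, a contradiction.
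\end{proof}

\begin{lem}\label{depthone}
Suppose that $\hdim(\kk)<\infty$, that $t:=\depth(R)-g\ge2$ and that \eqref{rigid} fails.
Then there is an $N\in\G$ for which $V$ in \eqref{second} has depth $1$.
\end{lem}

\begin{proof}
By (H2) and (H3), $\G$ consists of the $L$-torsionless modules of depth at least $t$.

We claim that $\Ext_S^{j+1}(\kk,L)\ne0$ for some $j\ge t$.
Otherwise $L$ has injective dimension at most $t$ over $S$ (see \cite[Prop.~3.1.14]{BH93}).
Let $0\ne N\in\G$ and let $x_1,\dots,x_t\in\mm$ be an $N$-regular sequence.
The long exact Ext-sequence and Nakayama's Lemma show by descending induction on $s=t,\dots,0$ that
\[
\Ext_S^i(N/\ideal{x_1,\dots,x_s}N,L)=0\quad\text{for }i>s.
\]
For $s=0$ this gives \eqref{rigid}, and the claim follows.

For such a $j$, let $N$ be a $j$th syzygy of $\kk$ over $S$.
Then $\depth(N)\ge\min\set{j,\depth(S)}\ge t$, so $N\in\G$.
The right term of \eqref{second} is $\Ext_S^{j+1}(\kk,L)$, which is nonzero of finite length.
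The middle term $N_1^L$ has depth at least $\min\set{2,\depth(L)}=2$.
Hence $\depth(V)=1$ by the Depth Lemma (see \cite[Prop.~1.2.9]{BH93}).
\end{proof}

\subsection{Classification of residual dualities}

We now combine the preceding results.

\begin{proof}[Proof of Theorem~\ref{main}]
By Proposition~\ref{translate}, duality at level $g$ means that
\[
\hdim(N)\le g\iff\hdim(V)\le g
\]
for all surjections $F\onto N$ with $N$ $L$-torsionless.
Here $V$ is $L$-torsionless as well.

($\impliedby$)
In case (a) with $c=g$ this is Proposition~\ref{sufficient}.
In case (a) with $\depth(S)\le1$ we have $\depth(L)=\depth(S)$ by Lemma~\ref{golod}.
So $N$ and $V$ have depth at least $\depth(S)=\depth(R)-c$.
By (H2) each of them has $\hdim\le g$ if and only if it has $\hdim\le c$, and Proposition~\ref{sufficient} applies again.
In case (b) both $N$ and $V$ have finite $\hdim$ and depth at least $\depth(R)-g$.
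Hence both have $\hdim\le g$.

($\implies$)
The surjection $R\onto0$ gives $V=L$, and the surjection $R\onto S$ gives $V=0$.
So duality at level $g$ implies \eqref{basic}.

Assume now that \eqref{basic} holds and that both (a) and (b) fail.
We construct the approximation in the last claim of the theorem and show that it violates \eqref{level}.
By Proposition~\ref{rigidity}, \eqref{rigid} fails.
If $\hdim(\kk)=\infty$, Lemma~\ref{dichotomy} gives an $N\in\G$ with $\hdim(N^L)=\infty$.
Since $\hdim(P^L)<\infty$, \eqref{first} shows that $\hdim(V)=\infty$.
If $\hdim(\kk)<\infty$, set $t:=\depth(R)-g$.
Then $\depth(L)\ge t$ by \eqref{basic}, so failure of (b) means that $t\ge2$.
Lemma~\ref{depthone} gives an $N\in\G$ with $\depth(V)=1$, and hence $\hdim(V)=\depth(R)-1>g$.
In both cases the kernel $M$ of a surjection $F\onto N$ is $\Sigma$-closed with $\hdim(M)\le g-1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{idealcase}]
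For $\Sigma=I$, Lemma~\ref{recognize} gives $E=R$ and $L=S=\ol R$.
By Lemma~\ref{reflexive} and \eqref{dual}, the equivalence in question is residual duality at level $k$.
Since $\ol R$ is indecomposable, (a) says that $\ol R$ is perfect with $K_{\ol R}\cong\ol R$.
If $\hdim(\kk)<\infty$, then $R$ is Cohen--Macaulay and $\depth(R)-k=\dim(\ol R)$.
The inequality in (b) then reads $\dim(\ol R)\le\min\set{1,\depth(\ol R)}$.
\end{proof}

\subsection{Necessity of the Gorenstein hypotheses}

In this subsection $R$ is Cohen--Macaulay with canonical module $\omega_R$, and $\Sigma=I\omega_R$.
By Lemma~\ref{recognize},
\[
E=\omega_R,\quad L=\omega_R/I\omega_R=\omega_R\otimes_RS.
\]
The two sides of \eqref{criterion} refer to the semidualizing modules $R$ and $\omega_R$ respectively.
To apply Theorem~\ref{main} we must show that these agree.

We use Foxby's theorem (see \cite{Fox75} and \cite[Thms.~3.1.10, 3.4.6]{Chr00}): if $\Gdim(N)<\infty$, then for all $i>0$
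\begin{equation}\label{foxby}
\Tor_i^R(\omega_R,N)=0=\Ext_R^i(\omega_R,\omega_R\otimes_RN),\quad N=\Hom_R(\omega_R,\omega_R\otimes_RN).
\end{equation}
The symmetry argument ending the next proof is known from the study of tensor squares of semidualizing modules (see \cite{FS07}).

\begin{lem}\label{gorenstein}
If \eqref{criterion} holds whenever $M$ is $\Sigma$-reflexive and $W\ne0$, then $R$ is Gorenstein and $\ol R$ is Cohen--Macaulay.
\end{lem}

\begin{proof}
Set $d:=\dim(\ol R)$.
By Lemma~\ref{reflexive}, $\Sigma$-reflexive means $\Sigma$-closed.
Taking $M=F=R$ shows that $L$ is a maximal Cohen--Macaulay $\ol R$-module.
Replacing $M$ by $M\oplus R$ replaces $W$ by $W\oplus\ol R\ne0$ and $V$ by $V\oplus L\ne0$.
So for every surjection $F\onto N$ with $N$ $L$-torsionless,
\begin{equation}\label{test}
\depth(V)\ge d\implies\Gdim(N)<\infty.
\end{equation}

First apply this to $R\onto S$, where $V=0$.
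Then \eqref{foxby} holds for $N=S$.
By the vanishing of $\Tor$, a free resolution of $\omega_R$ over $R$ induces a free resolution $P_\bullet$ of $L$ over $S$.
Hence $\Ext_S^i(L,L)=\Ext_R^i(\omega_R,L)$, which equals $S$ for $i=0$ and vanishes for $i>0$.

Next take $N=L$ and $P=P_0$.
By \eqref{first} and the vanishing just proved, there is an exact sequence
\[
0\to V\to P_1^L\to P_2^L\to\cdots.
\]
Each $P_i^L$ has depth at least $d$, and hence so does $V$ by the Depth Lemma.
By \eqref{test} it follows that \eqref{foxby} holds for $N=L$.
Since $L\otimes_SL=\omega_R\otimes_RL$, adjunction gives
\[
\End_S(L\otimes_SL)=\Hom_R(L,\Hom_R(\omega_R,\omega_R\otimes_RL))=\Hom_R(L,L)=S.
\]
Thus the map interchanging the factors of $L\otimes_SL$ is multiplication by a scalar.
The same then holds on the tensor square of the vector space $L/\mm L=\omega_R/\mm\omega_R$, which must therefore have dimension $1$.
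So $R$ is Gorenstein, and $\ol R\cong L$ is Cohen--Macaulay.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{literal}]
By Lemma~\ref{gorenstein} we may assume that $R$ is Gorenstein, $\Sigma=I$ and $\ol R$ is Cohen--Macaulay.
For $\hdim=\Gdim$ the ring $\ol R$ is then perfect with $K_{\ol R}=\omega_{\ol R}$, and $L=S=\ol R$.

Let $M$ be $I$-reflexive.
If $W=0$, then $M=IF$ and $V=0$, so both sides of \eqref{level} hold for $g=k$.
If $W\ne0$, then some linear form on $P$ is nonzero on $N_1=W$, so $V\ne0$.
In this case $V$ is maximal Cohen--Macaulay over $\ol R$ if and only if $\Gdim(V)\le k$.
The property in the theorem is therefore residual duality at level $k$, and Corollary~\ref{idealcase} gives the result.
\end{proof}

\section{Application to logarithmic forms}\label{forms}

Let $Y=(\CC^n,0)$ and let $X\subseteq Y$ be a reduced equidimensional germ of codimension $k\ge2$ and dimension $d=n-k$, with ideal $\I_X$.
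Let $Z\subseteq Y$ be a Cohen--Macaulay germ of codimension $k$ containing $X$.
It need not be reduced.
We apply \S\ref{algebra} with
\[
R=\OO_Y,\quad I=\I_Z,\quad\hdim=\pdim.
\]
Tensor products and duals $-^*$ are taken over $\OO_Y$.

Let $k\le q<n$ and $p:=n-q$, so that $1\le p\le d$.
We fix a volume form to identify $\Omega_Y^n=\OO_Y$.
The wedge product then identifies the module $\Theta_Y^q=(\Omega_Y^q)^*$ of $q$-vector fields with $\Omega_Y^p$.
With $\omega_X=\Ext^k_{\OO_Y}(\OO_X,\Omega_Y^n)$, the regular meromorphic forms on $X$ are given by (see \cite{Bar78})
\begin{equation}\label{barlet}
\omega_X^{q-k}=\omega_X^{d-p}=\Hom_{\OO_X}(\Omega_X^p,\omega_X).
\end{equation}

\subsection{Log forms relative to Cohen--Macaulay spaces}

Let $0\to G_k\to\dots\to G_0$ be the minimal free resolution of $\OO_Z$.
Set
\[
E_Z:=G_k^*,\quad\Sigma_Z:=\im(G_{k-1}^*\to G_k^*),\quad K:=E_Z/\Sigma_Z=\Ext^k_{\OO_Y}(\OO_Z,\OO_Y).
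\]
The pair $\Sigma_Z\subseteq E_Z$ is determined by $Z\subseteq Y$ up to isomorphism.
The module $K$ is a canonical module of $\OO_Z$, and $\omega_X=\Hom_{\OO_Z}(\OO_X,K)$.

\begin{dfn}\label{logforms}
The \emph{multi-logarithmic $q$-forms along $X$ relative to $Z$} are the elements of
\[
\Omega^q(\log X/Z):=\set{\eta\in\Omega_Y^q\otimes E_Z\mid\I_X\eta\subseteq\Omega_Y^q\otimes\Sigma_Z,\ d\I_X\wedge\eta\subseteq\Omega_Y^{q+1}\otimes\Sigma_Z}.
\]
\end{dfn}

\begin{rmk}
If $Z$ is reduced and defined by a regular sequence $h_1,\dots,h_k$, then $G_\bullet$ is the Koszul complex, $E_Z=\OO_Y$ and $\Sigma_Z=\I_Z$.
Division by $h_1\cdots h_k$ turns Definition~\ref{logforms} into Aleksandrov's (see \cite[Def.~10.1]{Ale14}).
Passing from the Koszul complex to a general free resolution parallels the construction of residue currents by Andersson and Wulcan (see \cite{AW07}).
\end{rmk}

\subsection{Jacobian modules and projective dimension}

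Following \cite[\S3.3]{ST18} we set
\begin{align*}
\Der^q(-\log X)&:=\set{\delta\in\Theta_Y^q\mid\ideal{\delta,\wedge^kd\I_X\wedge\Omega_Y^{q-k}}\subseteq\I_X},\\
\J_X^p&:=\Theta_Y^q/\Der^q(-\log X).
\end{align*}
Since $\I_Z\Theta_Y^q\subseteq\Der^q(-\log X)$, we obtain an $I$-free approximation with
\begin{equation}\label{data}
F=\Theta_Y^q,\quad M=\Der^q(-\log X),\quad N=\J_X^p.
\end{equation}
Here, unlike in \cite{ST18}, the vector fields and not the forms play the role of $M$.

\begin{lem}\label{jacobian}
The module $\J_X^p$ is the quotient of $\Omega_X^p$ by its torsion submodule.
The module $\Der^q(-\log X)$ is $\Sigma_Z$-closed.
\end{lem}

\begin{proof}
Regard $\delta\in\Theta_Y^q$ as a $p$-form.
Since $X$ is reduced, the condition $\delta\in\Der^q(-\log X)$ can be tested at the smooth points of a representative of $X$.
There $\I_X=\ideal{x_1,\dots,x_k}$ in suitable coordinates, and the condition reads $dx_1\wedge\dots\wedge dx_k\wedge\delta\in\I_X\Omega_Y^{p+k}$.
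This means that $\delta$ pulls back to zero on the smooth locus, that is, that its class in $\Omega_X^p$ is torsion.

Being torsion free over $\OO_X$, the module $\J_X^p$ embeds in a finite direct sum of modules $\OO_Y/\pp$ with $\pp$ minimal over $\I_X$.
Each such $\pp$ is minimal over $\I_Z$ and hence associated to $K$.
So $\J_X^p$ is $K$-torsionless and Proposition~\ref{translate} applies.
\end{proof}

\begin{prp}\label{pairing}
We have $(\J_X^p)^K=\omega_X^{q-k}$ and $\Der^q(-\log X)^{\Sigma_Z}=\Omega^q(\log X/Z)$, and there is an exact sequence \eqref{residue}.
\end{prp}

\begin{proof}
The torsion of $\Omega_X^p$ has dimension less than $d$, whereas $K$ is Cohen--Macaulay of dimension $d$.
By Lemma~\ref{jacobian}, adjunction and \eqref{barlet},
\[
N^K=\Hom_{\OO_Y}(\Omega_X^p,K)=\Hom_{\OO_X}(\Omega_X^p,\omega_X)=\omega_X^{q-k}.
\]
An element $\ol\eta$ of $F^K=\Omega_Y^q\otimes K=\Hom_{\OO_Y}(\Omega_Y^p,K)$ lies in $N^K$ if and only if it vanishes on $\I_X\Omega_Y^p+d\I_X\wedge\Omega_Y^{p-1}$.
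As the wedge pairing is perfect, this means that $\I_X\ol\eta=0$ and $d\I_X\wedge\ol\eta=0$.
So $\Omega^q(\log X/Z)$ is the preimage of $N^K$ under $\Omega_Y^q\otimes E_Z\onto\Omega_Y^q\otimes K$.
This gives \eqref{residue}, and Lemma~\ref{link} identifies the preimage with $M^{\Sigma_Z}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{geometric}]
By Proposition~\ref{pairing} only the formula for the projective dimension remains to be shown.
We apply Theorem~\ref{existence} to the data \eqref{data}, using Lemma~\ref{jacobian}.

At a generic point of $X$ the module $\J_X^p$ has $\binom dp<\binom np$ generators.
Hence $N\ne F/IF$, that is, $W\ne0$.
Since $W=V^K$, also $V\ne0$, and thus $\pdim(V)\ge\grade(V)\ge k$.
The middle term of \eqref{dual} is free, so
\[
\pdim(\Omega^q(\log X/Z))=\pdim(V)-1\ge k-1.
\]
By Theorem~\ref{existence} and \eqref{shift}, equality holds if and only if $\pdim(\J_X^p)\le k$, that is, if and only if $\J_X^p$ is maximal Cohen--Macaulay.
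Otherwise $\pdim(V)>k=\pdim(P^K)$.
Then \eqref{first}, (H1) and (H2) give
\[
\pdim(V)-1=\pdim(N^K)=n-\depth(\omega_X^{q-k}).\qedhere
\]
\end{proof}

The failure predicted by Theorem~\ref{literal} already occurs for logarithmic vector fields.

\begin{exa}\label{planes}
Let $X\subseteq(\CC^4,0)$ be the union of the three planes with ideals
\[
\pp_1=\ideal{x_3,x_4},\quad\pp_2=\ideal{x_1,x_4},\quad\pp_3=\ideal{x_1,x_2}.
\]
The ideal $\I_X=\ideal{x_1x_3,x_1x_4,x_2x_4}$ is generated by the maximal minors of
\[
\begin{pmatrix}x_4&x_3&0\\0&x_2&x_1\end{pmatrix},
\]
so $X$ is Cohen--Macaulay with $k=2$.
A $2$-form pulls back to zero on the $i$th plane if and only if its coefficient of $dx_i\wedge dx_{i+1}$ lies in $\pp_i$.
By Lemma~\ref{jacobian},
\[
\Der^2(-\log X)\cong\pp_1\oplus\pp_2\oplus\pp_3\oplus\OO_Y^{\oplus3},\quad\J_X^2\cong\bigoplus_{i=1}^3\OO_Y/\pp_i.
\]
Thus $\J_X^2$ is maximal Cohen--Macaulay, and $\pdim(\Omega^2(\log X/X))=1$ by Theorem~\ref{geometric}.
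However, $\Hom_{\OO_Y}(\Der^2(-\log X),\I_X)$ has the direct summand
\[
\Hom_{\OO_Y}(\pp_2,\I_X)=\I_X:\pp_2=\pp_1\cap\pp_3.
\]
This is the ideal of two planes meeting in a point, which has projective dimension $2$.
\end{exa}

\begin{thebibliography}{DDS22}

\bibitem[AF97]{AF97}
L.~L. Avramov and H.-B. Foxby, \emph{Ring homomorphisms and finite Gorenstein dimension}, Proc. London Math. Soc. \textbf{75} (1997), 241--270.

\bibitem[AIL10]{AIL10}
L.~L. Avramov, S.~B. Iyengar, and J.~Lipman, \emph{Reflexivity and rigidity for complexes. I. Commutative rings}, Algebra Number Theory \textbf{4} (2010), arXiv:0904.4695.

\bibitem[Ale12]{Ale12}
A.~G. Aleksandrov, \emph{Multidimensional residue theory and the logarithmic de Rham complex}, J. Singul. \textbf{5} (2012), 1--18.

\bibitem[Ale14]{Ale14}
A.~G. Aleksandrov, \emph{Residues of logarithmic differential forms in complex analysis and geometry}, Anal. Theory Appl. \textbf{30} (2014), 34--50.

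\bibitem[AW07]{AW07}
M.~Andersson and E.~Wulcan, \emph{Residue currents with prescribed annihilator ideals}, Ann. Sci. \'Ecole Norm. Sup. \textbf{40} (2007), 985--1007.

\bibitem[Bar78]{Bar78}
D.~Barlet, \emph{Le faisceau $\omega_X^\bullet$ sur un espace analytique $X$ de dimension pure}, Fonctions de plusieurs variables complexes III, Lecture Notes in Math., vol. 670, Springer, 1978, pp.~187--204.

\bibitem[BH93]{BH93}
W.~Bruns and J.~Herzog, \emph{Cohen--Macaulay rings}, Cambridge Studies in Advanced Mathematics, vol.~39, Cambridge University Press, 1993.

\bibitem[Chr00]{Chr00}
L.~W. Christensen, \emph{Gorenstein dimensions}, Lecture Notes in Math., vol. 1747, Springer, 2000.

\bibitem[Chr01]{Chr01}
L.~W. Christensen, \emph{Semi-dualizing complexes and their Auslander categories}, Trans. Amer. Math. Soc. \textbf{353} (2001), 1839--1883.

\bibitem[DDS22]{DDS22}
F.~Dehghani-Zadeh, M.-T. Dibaei, and A.~Sadeghi, \emph{Linkage of modules by reflexive morphisms}, J. Math. Soc. Japan \textbf{74} (2022), arXiv:1903.00850.

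\bibitem[Fox75]{Fox75}
H.-B. Foxby, \emph{Quasi-perfect modules over Cohen--Macaulay rings}, Math. Nachr. \textbf{66} (1975), 103--110.

\bibitem[FS07]{FS07}
A.~Frankild and S.~Sather-Wagstaff, \emph{The set of semidualizing complexes is a nontrivial metric space}, J. Algebra \textbf{308} (2007), 124--143.

\bibitem[Gol84]{Gol84}
E.~S. Golod, \emph{G-dimension and generalized perfect ideals}, Trudy Mat. Inst. Steklov. \textbf{165} (1984), 62--66.

\bibitem[MS04]{MS04}
A.~Martsinkovsky and J.~R. Strooker, \emph{Linkage of modules}, J. Algebra \textbf{271} (2004), 587--626.

\bibitem[Nag05]{Nag05}
U.~Nagel, \emph{Liaison classes of modules}, J. Algebra \textbf{284} (2005), 236--272.

\bibitem[Pol20]{Pol20}
D.~Pol, \emph{Characterizations of freeness for equidimensional subspaces}, J. Singul. \textbf{20} (2020), arXiv:1512.06778.

\bibitem[PS74]{PS74}
C.~Peskine and L.~Szpiro, \emph{Liaison des vari\'et\'es alg\'ebriques. I}, Invent. Math. \textbf{26} (1974), 271--302.

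\bibitem[Sad19]{Sad19}
A.~Sadeghi, \emph{Notes on linkage of modules}, Proc. Edinb. Math. Soc. \textbf{62} (2019), arXiv:1803.05746.

\bibitem[Sai80]{Sai80}
K.~Saito, \emph{Theory of logarithmic differential forms and logarithmic vector fields}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. \textbf{27} (1980), 265--291.

\bibitem[SaT21]{SaT21}
A.~Sadeghi and R.~Takahashi, \emph{Resolving subcategories closed under certain operations and a conjecture of Dao and Takahashi}, Michigan Math. J. \textbf{70} (2021), arXiv:1710.10018.

\bibitem[ST18]{ST18}
M.~Schulze and L.~Tozzo, \emph{A residual duality over Gorenstein rings with application to logarithmic differential forms}, J. Singul. \textbf{18} (2018), arXiv:1712.08803.

\end{thebibliography}

\end{document}
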